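# A short proof of rigidity in the Talenti comparison for the Robin $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Masiello and Paoli states that equality in the Lorentz-norm comparison for the Robin $p$-Laplacian forces the domain, the solution and the datum to be radial. We give a short, self-contained proof. One weighted integration yields the comparison with a remainder term, and an elementary Lipschitz argument then yields the symmetry. We also show that, for $p>n$, the original statement includes exponents for which it is false. Our proof covers all the other exponents.

## 1. Introduction

Let $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$ and $\beta>0$. Let $\Omega\subset\mathbb R^n$ be a bounded open Lipschitz set of measure $M$, and let $0\le f\in L^{p'}(\Omega)$ with $f\not\equiv0$. Write $\sigma=\mathcal H^{n-1}$. Let $u\in W^{1,p}(\Omega)$ be the unique weak solution of $-\Delta_pu=f$ with Robin boundary conditions:

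$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+\beta\int_{\partial\Omega}|u|^{p-2}u\varphi\,d\sigma=\int_\Omega f\varphi\,dx\qquad\forall\varphi\in W^{1,p}(\Omega).\tag{1}
$$

Testing with $\min(u,0)$ shows that $u\ge0$. Let $\Omega^\sharp=B_R(0)$ be the ball of measure $M$. Let $v$ solve the same problem in $\Omega^\sharp$, with $f$ replaced by its Schwarz rearrangement $f^\sharp$.

Denote by $w^*$ the decreasing rearrangement of $w\ge0$. We abbreviate the Lorentz norm $\|w\|_{L^{pk,p}}$ to $\|w\|_k$, so that

$$
\|w\|_k^p=pk\int_0^\infty t^{p-1}|\{w>t\}|^{1/k}\,dt=\int_0^M w^*(s)^p\,s^{1/k-1}\,ds .
$$

Put

$$
\theta=\frac{(n-1)p}{n(p-1)},\qquad k_0=\frac1{2\theta-1}=\frac{n(p-1)}{(n-2)p+n}.
$$

Then $k_0\le1/\theta$ if and only if $p\le n$.

### Previous results

For Dirichlet conditions, the comparison of $u$ with $v$ is due to Talenti [12], and its equality case for $p=2$ to Alvino, Lions and Trombetti [1]. For Robin conditions, Alvino, Nitsch and Trombetti [2] proved $\|u\|_k\le\|v\|_k$ for $p=2$ and $k\le k_0$. Amato, Gentile and Masiello [4] state this inequality for all $p$.

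After treating planar torsion in [10], Masiello and Paoli [11, Theorem 1.1] stated the following rigidity theorem. If $f>0$ and $\|u\|_k=\|v\|_k$ for some $k\in(0,k_0]$, then there is $x_0\in\mathbb R^n$ such that

$$
\Omega=\Omega^\sharp+x_0,\qquad u(\cdot+x_0)=v,\qquad f(\cdot+x_0)=f^\sharp\quad\text{a.e.}\tag{2}
$$

Their proof integrates a level-set inequality against two successive weights and applies Gronwall's lemma. It then reduces to a Dirichlet problem and uses three rigidity theorems: the equality cases of the isoperimetric inequality, of the Pólya–Szegő inequality (Brothers–Ziemer [6]), and of the Hardy–Littlewood inequality.

For $p=2$, the later paper [3] bounds the asymmetry of $\Omega$ by the deficit. It also proves rigidity for the $L^{k,1}$ norms, using Gronwall's lemma and the rigidity theorem of [1]. I know of no simpler proof for general $p$.

### What is new

**Theorem 1.** *Let $0<k\le\min\{k_0,1/\theta\}$. Then $\|u\|_k\le\|v\|_k$, and equality implies (2).*

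For $p\le n$ this is the whole range of [11], and $f$ is now allowed to vanish. For $p>n$ it omits the exponents $1/\theta<k\le k_0$, because for them the statements in [4] and [11] are false.

**Proposition 2.** *Let $p>n$ and $\beta>0$.*

*(a) For every $k\in(1/\theta,k_0]$ there are a union $\Omega$ of two balls with disjoint closures and a bounded $f>0$ such that $\|u\|_k=\|v\|_k$. There are also such data with $\|u\|_k>\|v\|_k$.*

*(b) There are a connected Lipschitz set $\Omega$ that is not a ball, a bounded $f>0$, and $k\in(1/\theta,k_0)$ such that $\|u\|_k=\|v\|_k$.*

Thus **Theorem 1 proves the statement of [11] for every triple $(n,p,k)$ for which it is true.** The step that fails in [11, Proposition 3.1] is the bound $|\{u>t\}|^{1/k-\theta}\le|\Omega|^{1/k-\theta}$, which needs $k\le1/\theta$.

The new idea in the proof is a weight built from $v$. With it, a single integration gives the remainder estimate (11) below, so equality of the norms gives $u^*=v^*$ at once. The proof needs no Gronwall lemma, no auxiliary Dirichlet problem, no strong maximum principle, and none of the three rigidity theorems above. It does not assume the comparison theorem of [4].

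Two ideas are borrowed, and both are proved here in the form needed. The inequality in Step 2 is Talenti's level-set argument, as adapted to Robin conditions in [2, 4]. The Lipschitz radius function in Step 4 comes from Ferone and Volpicelli [8]; see also [7].

## 2. Notation and standard facts

For $0<s\le M$ let

$$
I(s)=n\omega_n^{1/n}s^{1-1/n},\qquad F(s)=\int_0^sf^*,\qquad g=\Big(\frac FI\Big)^{1/(p-1)},\qquad a=\frac gI,
$$

where $\omega_n=|B_1|$. These functions are positive and locally Lipschitz on $(0,M]$. Since $s^\theta a$ is a constant multiple of $F^{1/(p-1)}$,

$$
s^\theta a(s)\ \text{ is nondecreasing.}\tag{3}
$$

Put $U=u^*$, $V=v^*$, $\mu(t)=|\{u>t\}|$ and $b=\beta^{1/(p-1)}$. By uniqueness $v$ is radial. Integrating its equation gives

$$
v(x)=V(\omega_n|x|^n),\qquad V(s)=m+\int_s^Ma,\qquad m=\frac{g(M)}b>0.\tag{4}
$$

We use basic properties of Sobolev functions, the bound $\int_Ef\le F(|E|)$, and the following three facts. Here $P$ is the perimeter in $\mathbb R^n$. The function $w\in W^{1,1}(\Omega)$ is nonnegative, precisely represented in $\Omega$, and identified with its trace on $\partial\Omega$.

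* **Isoperimetric inequality.** $P(E)\ge I(|E|)$ for measurable $E\subset\Omega$.
* **Coarea formula** [9]. For Borel $\psi\ge0$, $\ \int_\Omega\psi|\nabla w|\,dx=\int_0^\infty\int_{\Omega\cap\{w=t\}}\psi\,d\sigma\,dt$.
* **Fleming–Rishel formula** for the extension of $w$ by zero [5, Chapter 3]. $\ \int_0^\infty P(\{w>t\})\,dt=\int_\Omega|\nabla w|\,dx+\int_{\partial\Omega}w\,d\sigma$.

## 3. Proof of Theorem 1

Let $q=1/k$ and $\delta=\max\{\theta-1,0\}$. The hypothesis on $k$ says that $q\ge\theta+\delta$.

The norm $\|v\|_k$ is finite. Indeed, if $\theta\ge1$, then $q\ge1$ and $v\in L^p$. If $\theta<1$, then $V$ is bounded by (3) and (4).

### Step 1. The weight

Define

$$
Z(s)=\int_0^sV(r)^{p-1}r^{q-1}\,dr,\qquad Y=\frac Z{V^{p-1}},\qquad K=aY,
$$

and set $Y(0)=K(0)=0$. Then $Y$ is continuous on $[0,M]$. Since $V'=-a$,

$$
Y'=s^{q-1}+(p-1)\frac KV,\qquad m^pY(M)=\|v\|_k^p-\int_0^MKV^{p-1}\,ds.\tag{5}
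$$

For the second identity, integrate $(VZ)'=V^ps^{q-1}-KV^{p-1}$, and note that $V(s)Z(s)\le\int_0^sV^pr^{q-1}dr\to0$ as $s\to0$.

**Claim.** *$K$ is nondecreasing.*

Let $A=s^\theta V^{p-1}$, so that $K=(s^\theta a)\,Z/A$. By (3), it suffices to prove $A'Z\le AZ'$. With $h=sa/V$ we have

$$
\frac{A'}{Z'}=s^{\theta+\delta-q}\,\kappa,\qquad\text{where }\ \kappa=s^{-\delta}\big(\theta-(p-1)h\big).
$$

By (3), $sh'/h=1+sa'/a+h\ge h-\delta$ almost everywhere. Hence

$$
s^{1+\delta}\kappa'\le-\delta\theta+(p-1)(2\delta h-h^2)\le\delta\big((p-1)\delta-\theta\big)\le0.
$$

The last inequality holds because $(p-1)\delta=1-p/n<\theta$ whenever $\delta>0$. So $\kappa$ is nonincreasing, and so is $s^{\theta+\delta-q}$.

If $A'(s)\le0$ there is nothing to prove. If $A'(s)>0$, then $A'/Z'$ is positive and nonincreasing on $(0,s]$, and therefore

$$
A(s)\ge\int_0^s\frac{A'}{Z'}\,Z'\,dr\ge\frac{A'(s)}{Z'(s)}\,Z(s).
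$$

This proves the claim.

### Step 2. Level sets

Let $G=|\nabla u|$ in $\Omega$ and $G=bu$ on $\partial\Omega$. For $t>0$ put

$$
S_t=\{x\in\Omega:u=t\}\cup\{x\in\partial\Omega:u>t\}.
$$

By the coarea formula and Fubini's theorem, for Borel $\psi\ge0$,

$$
\int_0^\infty\!\!\int_{S_t}\psi(x,t)\,d\sigma\,dt=\int_\Omega\psi(x,u)|\nabla u|\,dx+\int_{\partial\Omega}\int_0^u\psi(x,t)\,dt\,d\sigma.\tag{6}
$$

In particular, $G>0$ $\sigma$-a.e. on $S_t$ for a.e. $t$.

Let $\tau>0$ and $w=(u-\tau)_+$. Combine (6) first with the Fleming–Rishel formula for $w$, and then with (1) tested with $w$:

$$
\int_\tau^\infty\sigma(S_t)\,dt=\int_\tau^\infty P(\{u>t\})\,dt,\qquad
\int_\tau^\infty\!\!\int_{S_t}G^{p-1}d\sigma\,dt=\int_\Omega fw\,dx=\int_\tau^\infty\!\!\int_{\{u>t\}}f\,dx\,dt.
$$

Differentiating in $\tau$ gives $\sigma(S_t)\ge I(\mu(t))$ and $\int_{S_t}G^{p-1}d\sigma\le F(\mu(t))$ for a.e. $t$ with $\mu(t)>0$. Hölder's inequality,

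$$
\sigma(S_t)\le\Big(\int_{S_t}G^{p-1}d\sigma\Big)^{1/p}\Big(\int_{S_t}\frac{d\sigma}G\Big)^{1/p'},
$$

then yields, for a.e. such $t$,

$$
1\le a(\mu(t))\int_{S_t}\frac{d\sigma}G.\tag{7}
$$

If equality holds in (7), it holds in all three inequalities just used. Then $G$ is constant on $S_t$, with $G^{p-1}=F(\mu(t))/I(\mu(t))$. That is,

$$
G=g(\mu(t))\quad\sigma\text{-a.e. on }S_t.\tag{8}
$$

### Step 3. One integration

Multiply (7) by $pt^{p-1}Y(\mu(t))$ and integrate in $t$. Fubini's theorem on the left and (6) on the right give

$$
\int_0^MU^pY'\,ds\le\int_{\{\nabla u\ne0\}}pu^{p-1}K(\mu(u))\,dx+\int_{\partial\Omega\cap\{u>0\}}\frac1{bu}\int_0^upt^{p-1}K(\mu(t))\,dt\,d\sigma.\tag{9}
$$

Let $D$ be the countable set of values $t$ with $|\{u=t\}|>0$. Then $\nabla u=0$ a.e. on $\{u\in D\}$, and $\mu(U(s))=s$ whenever $U(s)\notin D$. By equimeasurability, the first term on the right of (9) is at most $p\int_0^MKU^{p-1}ds$.

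Testing (1) with $\varphi=1$ gives $\beta\int_{\partial\Omega}u^{p-1}d\sigma=F(M)$. By the Claim, the second term is therefore at most

$$
\frac{K(M)F(M)}{b\beta}=\frac{g(M)^p}{b^p}\,Y(M)=m^pY(M).
$$

Hence

$$
\int_0^MU^pY'\,ds\le p\int_0^MKU^{p-1}\,ds+m^pY(M).\tag{10}
$$

The right side is finite because $K$ is bounded. Substituting both identities of (5) into (10), we obtain

$$
\boxed{\ \|v\|_k^p-\|u\|_k^p\ \ge\ \int_0^M\frac KV\,\Big[(p-1)U^p-pU^{p-1}V+V^p\Big]\,ds.\ }\tag{11}
$$

By Young's inequality the bracket is nonnegative, and it vanishes only where $U=V$. In particular, $\|u\|_k\le\|v\|_k$.

### Step 4. Equality

Suppose that $\|u\|_k=\|v\|_k$. Then $U=V$ a.e., and equality holds in (11), hence in (9). So (8) holds for a.e. $t$ with $\mu(t)>0$.

Since $U=V$, we have $u\ge m$ a.e. in $\Omega$, hence also on $\partial\Omega$. For $t<m$, therefore, $\mu(t)=M$ and $S_t$ contains almost all of $\partial\Omega$. So (8) gives $bu=g(M)=bm$ on $\partial\Omega$. In $\Omega$, (8) and (6) give $|\nabla u|=g(\mu(u))$ a.e. on $\{\nabla u\neq0\}$. Thus

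$$
u=m\ \text{ on }\partial\Omega,\qquad|\nabla u|\le g(\mu(u))\ \text{ a.e. in }\Omega.\tag{12}
$$

Extend $u$ by $m$ outside $\Omega$. Then $u-m\in W^{1,p}(\mathbb R^n)$.

Let $\gamma(r)=V(\omega_nr^n)$ be the radial profile of $v$. It is $C^1$ on $(0,R]$, and

$$
-\gamma'(r)=g(\omega_nr^n)=g\big(\mu(\gamma(r))\big)>0.
$$

Because $U=V$, the function $\rho=\gamma^{-1}(u)$ is defined a.e. in $\mathbb R^n$, and $R-\rho$ is equimeasurable with the cone $(R-|x|)_+$.

For $0<\varepsilon<R$, apply the chain rule to $\max(\rho,\varepsilon)=\gamma^{-1}(\min(u,\gamma(\varepsilon)))$. By (12), this function has gradient of length at most $1$ a.e. in $\mathbb R^n$. Letting $\varepsilon\to0$, we see that $\rho$ has a $1$-Lipschitz representative.

Now $R-\rho$ is nonnegative, $1$-Lipschitz and compactly supported, and its supremum is $R$. It attains this value at some point $x_0$, so

$$
R-\rho(x)\ge(R-|x-x_0|)_+\qquad\text{for all }x\in\mathbb R^n.
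$$

The two sides have the same integral, so they are equal.

Since $u>m$ a.e. in $\Omega$, the set $\Omega$ agrees with $\{\rho<R\}=B_R(x_0)$ up to a null set. Lipschitz open sets that agree up to a null set coincide, so $\Omega=B_R(x_0)$. In this ball, $u=\gamma(\rho)=v(\cdot-x_0)$. Finally, $f(\cdot+x_0)=-\Delta_pv=f^\sharp$ in the sense of distributions. This proves (2). $\qquad\blacksquare$

**Remark (the case $f\equiv1$).** The value of $\theta$ entered the proof only through (3) and, when $\theta>1$, through $(p-1)\delta\le\theta$. If $f\equiv1$, then $a$ is a multiple of $s^{p'/n-1}$, so we may replace $\theta$ by $1-p'/n<1$. The same proof then gives comparison and rigidity for all $k>0$ with $1/k\ge1-p'/n$. This is the wider range announced in [11, Remark 4.1].

## 4. Proof of Proposition 2

This section is not used in the proof of Theorem 1.

**(a)** Let $\Omega$ consist of two balls of measure $1$ with disjoint closures. For $\tau\in[0,1]$, let $f=1+\tau$ on the first ball and $f=1-\tau$ on the second.

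Formula (4) gives $v$, and it also gives $u$ on each ball. It shows that both norms are continuous in $\tau$. The integral term in (4) is bounded and independent of $\beta$. So, as $\beta\to0$,

$$
bu\to\Big(\frac{1\pm\tau}{I(1)}\Big)^{1/(p-1)}\ \text{ on the two balls},\qquad bv\to\Big(\frac2{I(2)}\Big)^{1/(p-1)},
$$

uniformly. Since $I(2)=2^{1-1/n}I(1)$, it follows that

$$
\frac{\|u\|_k^p}{\|v\|_k^p}\longrightarrow
\begin{cases}2^{-p'/n}<1&\text{if }\tau=0,\\[2pt] 2^{\theta-1/k}>1&\text{if }\tau=1.\end{cases}
$$

Fix $\beta$ small. By continuity, the ratio exceeds $1$ for $\tau<1$ close to $1$, and it equals $1$ for some $\tau\in(0,1)$. In both cases $f>0$.

To reach any prescribed $\beta$, note that $u(\cdot/\lambda)$ solves the problem in $\lambda\Omega$ with parameter $\lambda^{1-p}\beta$ and datum $\lambda^{-p}f(\cdot/\lambda)$. This dilation preserves the ratio of the norms.

**(b)** Write $Q(w)=\int_\Omega|\nabla w|^p\,dx+\beta\int_{\partial\Omega}|w|^p\,d\sigma$. Let $B$ be a ball of small measure $\varepsilon$. Let $\Omega$ be the union of $B$, a second ball at distance $\ell$ from $B$, and a thin cylinder of radius $\eta\le\ell$ around the segment joining their centres. Choose the size of the second ball so that $|\Omega|=1$.

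Let $w=(1-\operatorname{dist}(\cdot,B)/\ell)_+$. Taking first $\ell$ and then $\eta$ small, we have

$$
Q(w)\le\beta I(\varepsilon)+C_n\big(\ell^{1-p}\eta^{n-1}+\beta\ell\eta^{n-2}\big)\le2\beta I(\varepsilon).
$$

Take $f=1+\varepsilon^{-1}\mathbf 1_B$. Testing (1) with $w$ and with $u$ gives

$$
1\le\int_\Omega fw\,dx\le Q(u)^{1/p'}Q(w)^{1/p},\qquad Q(u)=\int_\Omega fu\,dx\le\frac2\varepsilon\int_0^\varepsilon U\,ds.
$$

Since $p>n$, we have $1/k_0<\theta<1$. By Jensen's inequality,

$$
\|u\|_{k_0}^p\ge\varepsilon^{1/k_0-1}\int_0^\varepsilon U^p\,ds\ge\varepsilon^{1/k_0}\Big(\frac{Q(u)}2\Big)^p\ge c\,\varepsilon^{1/k_0-\theta},
$$

with $c>0$ independent of $\varepsilon$. The right side tends to infinity as $\varepsilon\to0$.

On the other hand, $F\le2$ and $\theta<1$, so (4) bounds $v$ independently of $\varepsilon$. Hence $\|u\|_{k_0}>\|v\|_{k_0}$ for small $\varepsilon$. Since $\Omega$ is not a ball, Theorem 1 gives $\|u\|_{1/\theta}<\|v\|_{1/\theta}$. Both functions are bounded because $p>n$, so both norms are continuous in $k$. They therefore agree for some $k\in(1/\theta,k_0)$. $\qquad\blacksquare$

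## References

Statements from [4] and [11] are quoted from their arXiv versions.

1. A. Alvino, P.-L. Lions, G. Trombetti, *A remark on comparison results via symmetrization*, Proc. Roy. Soc. Edinburgh Sect. A 102 (1986), 37–48.
2. A. Alvino, C. Nitsch, C. Trombetti, *A Talenti comparison result for solutions to elliptic problems with Robin boundary conditions*, Comm. Pure Appl. Math. 76 (2023); arXiv:1909.11950.
3. V. Amato, R. Barbato, S. Cito, A. L. Masiello, G. Paoli, *A quantitative Talenti-type comparison result with Robin boundary conditions*, arXiv:2511.11316.
4. V. Amato, A. Gentile, A. L. Masiello, *Comparison results for solutions to $p$-Laplace equations with Robin boundary conditions*, Ann. Mat. Pura Appl. 201 (2022), 1189–1212; arXiv:2101.08099.
5. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
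6. J. E. Brothers, W. P. Ziemer, *Minimal rearrangements of Sobolev functions*, J. Reine Angew. Math. 384 (1988), 153–179.
7. A. Burchard, A. Ferone, *On the extremals of the Pólya–Szegő inequality*, arXiv:1407.6567.
8. A. Ferone, R. Volpicelli, *Convex rearrangement: equality cases in the Pólya–Szegő inequality*, Calc. Var. Partial Differential Equations 21 (2004), 259–272.
9. J. Malý, D. Swanson, W. P. Ziemer, *The co-area formula for Sobolev mappings*, Trans. Amer. Math. Soc. 355 (2003), 477–492.
10. A. L. Masiello, G. Paoli, *A rigidity result for the Robin torsion problem*, arXiv:2209.06706.
11. A. L. Masiello, G. Paoli, *Rigidity results for the $p$-Laplacian Poisson problem with Robin boundary conditions*, arXiv:2301.03958.
12. G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697–718; and *Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces*, Ann. Mat. Pura Appl. 120 (1979), 160–184.
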